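\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\id}{\mathit{id}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Harmonic measures on Sol]{Singular and smooth harmonic measures on the group Sol: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brieussel and Tanaka proved that every countable non-abelian subgroup of $\Sol$ carries a non-degenerate random walk with singular harmonic measure. They also found finitely supported walks whose harmonic measure has a $C^k$ density, and others whose harmonic measure is singular while the speed is prescribed. We give a short proof of these three results, without entropy, Hausdorff dimension, Fourier transforms or Pisot numbers. Singularity comes from a covering by intervals, and smoothness from an identity relating two random walks. Our finitely supported examples charge three elements, which is the least possible.
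\end{abstract}

\maketitle

\section{Introduction}

The solvable Lie group $\Sol$ is the space $\R^3$ with the product
$$(z,x,y)(z',x',y')=(z+z',\;x+e^{-z}x',\;y+e^{z}y')$$
and the left-invariant metric $dz^2+e^{2z}dx^2+e^{-2z}dy^2$. For the purposes of measure theory, its boundary is a pair of real lines. Consider a random walk on $\Sol$ whose step distribution $\mu$ has a finite first moment. Kaimanovich \cite{K} showed that if the vertical component $z$ has non-zero mean, then the walk tends to a random point of one of these lines. The law $\nu$ of this point is the harmonic measure.

We call $\mu$ non-degenerate if the semigroup generated by its support is a group, and non-degenerate on $\Gamma$ if this group is $\Gamma$. Singularity and absolute continuity always refer to Lebesgue measure. This note gives a new proof of the main theorem of Brieussel and Tanaka \cite[Theorem 1.1]{BT}, in the following slightly sharper form.

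\begin{theorem}\label{main}
(1) Every countable non-abelian subgroup $\Gamma$ of $\Sol$ carries a probability measure with finite first moment, non-degenerate on $\Gamma$, whose harmonic measure is non-atomic and singular. It can be taken finitely supported if $\Gamma$ is finitely generated.

(2) For every $k\in\N$, there is a non-degenerate probability measure on $\Sol$, supported on three elements, whose harmonic measure is absolutely continuous with a density of class $C^k$.

(3) For every $\alpha>0$, there is a non-degenerate probability measure on $\Sol$, supported on three elements, whose random walk has speed $\alpha$ and whose harmonic measure is non-atomic and singular.
\end{theorem}

The three parts are proved in Sections \ref{sing}, \ref{abs} and \ref{speed} respectively. The only outside tools are the strong law of large numbers and basic measure theory.

In \cite{BT}, part (1) is deduced from an upper bound on the dimension of $\nu$ by entropy over speed, following Kaimanovich and Le Prince \cite{KL}. Part (3) has a separate proof, which adapts the Fourier argument of Erd\H{o}s \cite{E1} for Pisot numbers and needs a law of pure type. Here both parts follow from one observation: $\nu$ is singular as soon as
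$$\sum_g\sqrt{\mu(g)\,e^{-z(g)}}<1 .$$
As in \cite{KL} and \cite{BT}, we then put a heavy atom on a contracting element. The condition above is more restrictive than the entropy condition, and for finite supports the observation is contained in a result of Nicol, Sidorov and Broomhead \cite{NSB} (see Remark \ref{entropy}). Its merit is that it can be proved in a few lines. The use of square roots is borrowed from Kakutani's theorem on product measures \cite{Ka}.

For part (2), the argument of \cite{BT} conditions on the vertical trajectory, extracts a Bernoulli convolution from each conditional measure by means of occupation times, and compares Fourier transforms. It then invokes theorems of Solomyak \cite{S} and Erd\H{o}s \cite{E2}, or, for explicit examples, Wintner's theorem \cite{W} on the parameters $2^{-1/m}$. We keep the idea of a Bernoulli factor, which also appears in an argument of Peres reported in \cite{NSB}, and we use Wintner's parameters. The new step is an identity, checked on a single step of the walk, which gives $\nu=u*\nu'$. Here $u$ is a convolution of finitely many uniform laws, and $\nu'$ is the harmonic measure of a second explicit walk. Much deeper constructions of regular stationary measures are due to Bourgain \cite{B} for $SL(2,\R)$, and to Kittle and Kogler \cite{KK} for similarities that contract on average.

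The dimension bound of \cite{BT} and its theorem on Pisot parameters are of interest beyond Theorem \ref{main}. We neither use nor reprove them.

Sections \ref{sol} and \ref{walks} contain the standard facts that we need about $\Sol$ and its random walks, with proofs.

\medskip
{\it Notation.} We write $z(g)$ for the vertical component of $g$, and $|g|$ for the distance from $\id$ to $g$. The image of a measure $\kappa$ on $\R$ under $g$ is $g\kappa$, and $*$ is additive convolution on $\R$.

\section{The group $\Sol$}\label{sol}

\subsection{Distances and boundary actions}

We need only the estimates
\begin{equation}\label{dist}
|z|\le |(z,x,y)|\le |z|+|x|+|y|,\qquad |(0,0,y)|\le 1+2\log(1+|y|).
\end{equation}
The lower bound is clear from the metric. For the first upper bound, move horizontally and then vertically. For the second, climb to height $\log(1+|y|)$, cross along a segment of length at most $1$, and come down.

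An element $g=(z,x,y)$ acts on the boundary line $\partial^+\Sol=\R$ by
$$g.t=x+e^{-z}t,$$
and on the boundary line $\partial^-\Sol=\R$ by $t\mapsto y+e^zt$. The isometric automorphism $\iota(z,x,y)=(-z,y,x)$ exchanges these two actions. Unless we say otherwise, $\R$ means $\partial^+\Sol$.

\begin{lemma}\label{nonab}
A non-abelian subgroup $\Gamma$ of $\Sol$ contains an element $g$ with $z(g)>0$. On at least one of the two lines, no point is fixed by all of $\Gamma$.
\end{lemma}

\begin{proof}
The first claim holds because $\{z=0\}$ is abelian. If $\Gamma$ fixes $s\in\partial^+\Sol$ and $t\in\partial^-\Sol$, its elements have the form $(z,(1-e^{-z})s,(1-e^z)t)$. The homomorphism $z:\Gamma\to\R$ is then injective, so $\Gamma$ is abelian.
\end{proof}

\subsection{Three elements}\label{three}

Given $\gamma>0$, put $\lambda=e^{-\gamma}$, $a=(\gamma,0,0)$, $b=(0,1,1)$ and $g_\pm=b^{\pm1}a$. The examples for parts (2) and (3) have support $\{g_+,g_-,a^{-1}\}$. These elements act on $\R$ by
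$$g_\pm.t=\lambda t\pm1,\qquad a^{-1}.t=t/\lambda,$$
so they have no common fixed point. The semigroup they generate contains $a^{-1}$, $b^{\pm1}=g_\pm a^{-1}$ and $a=b^{-1}g_+$, so it is the group $\langle a,b\rangle$. Hence every probability measure with this support is non-degenerate.

\section{Random walks and their harmonic measures}\label{walks}

Let $\mu$ be a probability measure on $\Sol$ with countable support, and let $X_j=(z_j,x_j,y_j)$, $j\geq1$, be independent with law $\mu$. All our measures will satisfy
\begin{equation}\label{hyp}
\E\big(|z_1|+|x_1|+|y_1|\big)<\infty\qquad\text{and}\qquad \alpha(\mu):=\E z_1>0 .
\end{equation}
By (\ref{dist}), they have a finite first moment. The random walk is $W_n=X_1\cdots X_n=(S_n,U_n,V_n)$, where $S_0=0$ and
$$S_n=\sum_{j=1}^nz_j,\qquad U_n=\sum_{j=1}^nx_je^{-S_{j-1}},\qquad V_n=\sum_{j=1}^ny_je^{S_{j-1}}.$$
As in \cite{BT}, the harmonic measure $\nu$ is the law of $\xi=\lim U_n$, and the speed is $\lim|W_n|/n$. The next statement is a special case of results of \cite{K}.

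\begin{proposition}\label{conv}
Assume (\ref{hyp}). Almost surely, the limit $\xi$ exists, $W_n.t\to\xi$ for all $t\in\R$, and $|W_n|/n\to\alpha(\mu)$. Moreover $\nu$ is $\mu$-stationary, that is, $\nu=\sum_g\mu(g)\,g\nu$.
\end{proposition}

\begin{proof}
Write $\alpha=\alpha(\mu)$. By the law of large numbers, almost surely $S_n/n\to\alpha$ and $\sum_{j\le n}(|x_j|+|y_j|)=O(n)$. So the series defining $\xi$ converges absolutely, and $W_n.t=U_n+e^{-S_n}t\to\xi$. Stationarity follows from $\xi=X_1.\tilde\xi$, where $\tilde\xi$ is the same series built from $X_2,X_3,\dots$

Since $\alpha>0$, we have $\max_{0\le j\le n}S_j-S_n=o(n)$, and therefore $e^{-S_n}|V_n|\le e^{o(n)}$. Now $W_n=(S_n,U_n,0)(0,0,e^{-S_n}V_n)$, so (\ref{dist}) gives
$$|S_n|\le|W_n|\le|S_n|+|U_n|+1+2\log\big(1+e^{-S_n}|V_n|\big)=\alpha n+o(n).\qedhere$$
\end{proof}

Atoms are excluded by the classical maximum principle, which is also used in \cite{BT}.

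\begin{lemma}\label{atoms}
If the elements of $\Supp(\mu)$ have no common fixed point in $\R$, then $\nu$ is non-atomic.
\end{lemma}

\begin{proof}
Otherwise the atoms of maximal mass form a finite non-empty set $F$. For $t\in F$, the equation $\nu(\{t\})=\sum_g\mu(g)\,\nu(\{g^{-1}.t\})$ forces $g^{-1}.t\in F$ for all $g\in\Supp(\mu)$. Each such $g$ is thus an affine map permuting $F$, and fixes the barycenter of $F$.
\end{proof}

\section{Singularity of harmonic measures}\label{sing}

\subsection{A square root criterion}

Set $\rho(\mu)=\sum_g\sqrt{\mu(g)\,e^{-z(g)}}$.

\begin{theorem}\label{crit}
If $\rho(\mu)<1$, every $\mu$-stationary probability measure $\nu$ on $\R$ is singular.
\end{theorem}

\begin{proof}
A word $w=(h_1,\dots,h_n)$ in $\Supp(\mu)$ has probability $p_w=\prod\mu(h_i)$. It acts on $\R$ as $h_1\cdots h_n$, which multiplies lengths by $r_w=\prod e^{-z(h_i)}$. Summing over the words of length $n$, we have
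$$\nu=\sum_wp_w\,w\nu\qquad\text{and}\qquad\sum_w\min(p_w,r_w)\le\sum_w\sqrt{p_wr_w}=\rho(\mu)^n.$$
Let $I_n=[-n,n]$, and let $A_n$ be the union of the intervals $w.I_n$ over the words of length $n$ with $r_w\le p_w$. These words have total ratio $\sum r_w\le\rho(\mu)^n$, and the remaining words have total probability $\sum p_w\le\rho(\mu)^n$. Hence
$$\Leb(A_n)\le2n\,\rho(\mu)^n\qquad\text{and}\qquad\nu(\R\setminus A_n)\le\nu(\R\setminus I_n)+\rho(\mu)^n.$$
The first bound is summable and the second tends to $0$. So the set $\limsup A_n$ has Lebesgue measure $0$ and $\nu$-measure $1$.
\end{proof}

\begin{remark}\label{entropy}
For finitely supported $\mu$ with Shannon entropy $H(\mu)$, Jensen's inequality gives $2\log\rho(\mu)\ge H(\mu)-\alpha(\mu)$. Our hypothesis therefore implies the condition $H(\mu)<\alpha(\mu)$, under which singularity is proved in \cite{NSB}.
\end{remark}

\subsection{Application to countable subgroups}

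\begin{proof}[Proof of Theorem \ref{main} (1)]
By Lemma \ref{nonab}, after replacing $\Gamma$ by $\iota(\Gamma)$ if necessary, $\Gamma$ fixes no point of $\partial^+\Sol$ and contains an element $g$ with $z(g)>0$. List a symmetric generating set of $\Gamma$ as $h_1,h_2,\dots$, choosing it finite if possible. Define a probability measure $\eta$ on this set by
$$\eta(h_i)=\frac{c\,4^{-i}}{N(h_i)},\qquad\text{where }N(z,x,y)=|z|+|x|+|y|+e^{-z}\ge1$$
and $c$ is a normalizing constant. Then $N$ is $\eta$-integrable and $\rho(\eta)\le\sqrt c$.

For $0<\e<1$, the measure $\mu=(1-\e)\delta_g+\e\eta$ is non-degenerate on $\Gamma$, and
$$\alpha(\mu)=(1-\e)z(g)+\e\,\alpha(\eta),\qquad\rho(\mu)\le e^{-z(g)/2}+\sqrt{\e c}.$$
For small $\e$, it satisfies (\ref{hyp}) and $\rho(\mu)<1$. Its harmonic measure is non-atomic by Lemma \ref{atoms} and singular by Theorem \ref{crit}.
\end{proof}

\section{Smooth harmonic measures}\label{abs}

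We use the notation of Section \ref{three}. Fix $\frac12<p<1$, put $q=1-p$, and consider
$$\mu=\frac p2\big(\delta_{g_+}+\delta_{g_-}\big)+q\,\delta_{a^{-1}},\qquad\mu'=p\,\delta_a+\frac q2\big(\delta_{g_+^{-1}}+\delta_{g_-^{-1}}\big).$$
The first walk adds a random sign when it goes up, and the second when it goes down. Both have vertical drift $(p-q)\gamma>0$. Let $\nu$ and $\nu'$ be their harmonic measures, and let $\beta=\frac12(\delta_1+\delta_{-1})$.

\subsection{A factorization}

\begin{proposition}\label{factor}
If a probability measure $u$ on $\R$ satisfies $u=\beta*au$, then $\nu=u*\nu'$.
\end{proposition}

\begin{proof}
For a probability measure $\kappa$ on $\R$, put
\begin{align*}
P\kappa&=\textstyle\sum_g\mu(g)\,g\kappa=p\,\beta*a\kappa+q\,a^{-1}\kappa,\\
P'\kappa&=\textstyle\sum_g\mu'(g)\,g\kappa=p\,a\kappa+q\,a^{-1}(\beta*\kappa).
\end{align*}
Since $a$ acts linearly, it distributes over convolution. The hypothesis on $u$ gives
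$$\beta*a(u*\kappa)=u*a\kappa,\qquad a^{-1}(u*\kappa)=a^{-1}(au*\beta*\kappa)=u*a^{-1}(\beta*\kappa).$$
Adding these equations with weights $p$ and $q$, we obtain
$$P(u*\kappa)=u*P'\kappa .$$
By induction, $P^nu=u*(P')^n\delta_0$. Now $P^nu$ is the law of $W_n.T$, where $T$ has law $u$ and is independent of the walk. So $P^nu\to\nu$ weakly by Proposition \ref{conv}. In the same way $(P')^n\delta_0\to\nu'$, and the claim follows.
\end{proof}

\subsection{Explicit examples of class $C^k$}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Put $m=k+2$ and $\gamma=(\log2)/m$, so that $\lambda^m=\frac12$. Let $T_0,\dots,T_{m-1}$ be independent and uniform on $[-2,2]$, and let $u$ be the law of
$$T=T_0+\lambda T_1+\dots+\lambda^{m-1}T_{m-1}.$$
If $\sigma$ is an independent sign of law $\beta$, then $\sigma+\frac12T_{m-1}$ is uniform on $[-2,2]$. Hence
$$\sigma+\lambda T=\big(\sigma+\tfrac12T_{m-1}\big)+\lambda T_0+\dots+\lambda^{m-1}T_{m-2}$$
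has the same law as $T$. This says that $u=\beta*au$, so $\nu=u*\nu'$ by Proposition \ref{factor}.

The convolution of two uniform laws has a continuous density. Each further uniform factor replaces the density $f$ by $t\mapsto\frac1{2h}\int_{t-h}^{t+h}f$ for some $h>0$, and so gains one derivative. Thus $u$ has a compactly supported density $f$ of class $C^{m-2}=C^k$. The density of $\nu$ is $t\mapsto\int f(t-s)\,d\nu'(s)$, which is $C^k$ by differentiation under the integral. Finally, $\mu$ is non-degenerate by Section \ref{three}.
\end{proof}

\begin{remark}
For any $\lambda\in(0,1)$, the Bernoulli convolution, which is the law of $\sum_{j\ge0}\pm\lambda^j$, satisfies $u=\beta*au$. Proposition \ref{factor} therefore transfers to $\nu$ the regularity known for almost every parameter from \cite{E2} and \cite{S}, as in \cite[Section 5]{BT}.
\end{remark}

\section{Singular harmonic measures with prescribed speed}\label{speed}

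\begin{proof}[Proof of Theorem \ref{main} (3)]
Let $\alpha>0$. For $0<\e<\frac12$, take $\gamma=\alpha/(1-2\e)$ in Section \ref{three} and put
$$\mu=(1-2\e)\,\delta_{g_+}+\e\,\delta_{g_-}+\e\,\delta_{a^{-1}}.$$
This measure is non-degenerate, and its harmonic measure is non-atomic by Lemma \ref{atoms}. By Proposition \ref{conv}, its speed is $(1-\e)\gamma-\e\gamma=\alpha$. Moreover
$$\rho(\mu)=\big(\sqrt{1-2\e}+\sqrt\e\big)e^{-\gamma/2}+\sqrt\e\,e^{\gamma/2}\underset{\e\to0}{\longrightarrow}e^{-\alpha/2}<1,$$
so Theorem \ref{crit} applies when $\e$ is small.
\end{proof}

\begin{remark}
Two elements would not suffice in (2) or (3). By symmetry, suppose that $\alpha(\mu)>0$ and $\Supp(\mu)=\{g,h\}$ with $z(g)>0$. Let $s$ be the fixed point of $g$. Both $g$ and $h$ map one of the two closed half-lines with endpoint $s$ into itself, the choice depending on the sign of $h.s-s$. If $\mu$ is non-degenerate, then so does $h^{-1}$, and hence $h.s=s$. It follows that $\xi=\lim W_n.s=s$, so $\nu$ is a Dirac mass.
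\end{remark}

\end{document}
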